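# Sharper error terms and a codimension-two sieve for reductions of Drinfeld modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve, in every rank, the error term in the Cojocaru–Shulman theorem on the first elementary divisor of the reductions of a Drinfeld module. We extend that theorem, with a power saving, to the joint distribution of all elementary divisors except the exponent. The same method gives the asymptotic formula in Artin's primitive root problem for Drinfeld modules of arbitrary rank.

## 1. Results

Let $A=\mathbb F_q[T]$ have characteristic $p$, and let $K$ be a finite extension of $\mathbb F_q(T)$ with constant field $\mathbb F_Q$. Let
$$\psi_T=\theta+g_1\tau+\dots+g_r\tau^r$$
define a Drinfeld module over $K$ of generic characteristic and rank $r\ge2$. At a prime $\wp$ of good reduction,
$$\psi(\mathbb F_\wp)\simeq A/d_1(\wp)\oplus\dots\oplus A/d_r(\wp),\qquad d_1\mid\dots\mid d_r\ \text{ monic}.$$

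All counts are over primes $\wp$ of degree $n$ over $\mathbb F_Q$. Put $X=Q^n$, so that there are $\pi_K(n)\sim X/n$ such primes. The letters $m$ and $\ell$ denote monic polynomials, with $\ell$ prime, and $|m|=q^{\deg m}$. Put
$$\mathcal O=\operatorname{End}_{\bar K}\psi,\qquad h=r^2/\operatorname{rank}_A\mathcal O,\qquad\text{so that } r\le h\le r^2 .$$

Let $G\subset \mathrm{GL}_r(\hat A)$ be the Galois group of $K(\psi_{\rm tors})/K$. Let $\nu_n$ be the Haar probability measure on the coset of elements acting on the constants as the $Q^n$-th power. It is periodic in $n$. For $\sigma\in G$, let $d_i(\sigma)$ be the Smith invariants of $\sigma-1$. For monic $a_1\mid\dots\mid a_j$ define
$$\delta_{a_1,\dots,a_j}(n)=\nu_n\{\sigma: d_i(\sigma)=a_i\hat A\text{ for } i\le j\}.$$
For $j=1$, inclusion–exclusion identifies this with the series $\sum_m\mu(m)c_{ma}(n)/[K(\psi[ma]):K]$ of [CS1].

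### Previous results

Cojocaru and Shulman [CS1] proved
$$\#\{\wp:d_1(\wp)=a\}=\delta_a(n)\pi_K(n)+O(X^{\vartheta}) \tag{1}$$
with $\vartheta=5/6$ for $r=2$, $\vartheta=19/24$ for $r=3$, and $\vartheta=1/2+1/r$ for $r\ge4$. Kuo and Liu [KL] had treated $a=1$, $\mathcal O=A$. The same exponents appear in the November 2026 extension to arithmetic progressions by Jha, Saha and Vatwani [JSV]. The only better exponent I know is $3/4$, for $r=2$, $K=\mathbb F_q(T)$, $q$ odd, and complex multiplication by a maximal order [CS2].

According to [JSV], Kuo and Tweedle [KT1] proved in arbitrary rank that the primes of cyclic reduction have a density, and determined when it is positive. I know [KT1] only through that account, and I claim no novelty for those statements.

Artin's problem was solved in rank 1 by Hsu and Yu [HY], and in rank 2 with complex multiplication by Kuo and Tweedle [KT2].

### New results

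**Theorem 1.** Formula (1) holds with $\vartheta=\frac12+\frac1{2r}$. It also holds with $\vartheta=\frac12+\frac1{h+1}+\varepsilon$ for every $\varepsilon>0$.

| rank | previous exponent | new, every $\psi$ | new, $\mathcal O=A$ |
|---|---|---|---|
| $2$ | $5/6$ | $3/4$ | $7/10+\varepsilon$ |
| $3$ | $19/24$ | $2/3$ | $3/5+\varepsilon$ |
| $r\ge4$ | $\frac12+\frac1r$ | $\frac12+\frac1{2r}$ | $\frac12+\frac1{r^2+1}+\varepsilon$ |

**Theorem 2.** For $1\le j\le r-1$ and monic $a_1\mid\dots\mid a_j$,
$$\#\{\wp:d_i(\wp)=a_i\text{ for }i\le j\}=\delta_{a_1,\dots,a_j}(n)\pi_K(n)+O\big(X^{1-1/(5r^4)}\big).$$

Taking $j=r-1$ and all $a_i=1$ counts cyclic reductions with a power saving.

**Theorem 3.** Let $\alpha\in K$ be non-torsion for $\psi$. There is a periodic function $\delta^\alpha(n)$, defined in §8, such that
$$\#\{\wp:\alpha\text{ generates }\psi(\mathbb F_\wp)\}=\delta^\alpha(n)\pi_K(n)+O\big(X^{1-1/(5(r+1)^4)}\big).$$
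It vanishes identically if and only if $\alpha$ generates only finitely many reductions.

The difficulty in all three theorems is to control large divisors, where the Chebotarev theorem is too weak. We regard a pair $(\wp,\ell)$ with $\ell\mid d_j(\wp)$ as a set of points on a surface. We construct one auxiliary curve through all these points and intersect it with its pullback under a partial Frobenius.

The auxiliary function is modelled on the Stepanov–Bombieri method [Bo]. The zero estimate uses a chain of varieties, as in the work of Masser–Wüstholz and Philippon. The matrices are those of Anderson's $t$-motive, and partial Frobenius maps go back to Drinfeld. The outcome is an analogue of the Ekedahl–Poonen sieve for conditions of codimension two.

## 2. Galois preliminaries

Put $\mathbb F=\bar{\mathbb F}_q$ and $\mathbb F_\ell=A/\ell$. Implied constants may depend on $\psi,K,a_i,\alpha,\varepsilon$. We take $n$ large, so any fixed finite set of primes of $K$ can be ignored. The symbol $S$ denotes a finite set of primes of $A$, which we enlarge finitely many times.

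The coefficients of all endomorphisms generate a finite Galois extension $K'/K$, whose group acts faithfully on $\mathcal O$. Every finite extension of $\mathbb F_q(T)$ is simple, so we can fix $e\in\mathcal O$ generating $\operatorname{Frac}\mathcal O$. For $\ell\notin S$:

- $\mathcal O\otimes A_\ell=A_\ell[e]$;
- the Tate module $T_\ell\psi$ is free over this ring;
- $ge-e$ is a unit in this ring for each $1\ne g\in\operatorname{Gal}(K'/K)$.

The centralizer $\mathcal E_\ell$ of $e$ in $\operatorname{End}_{\mathbb F_\ell}\psi[\ell]$ therefore has dimension $h$, and $|\mathcal E_\ell^\times|=|\ell|^h(1+O(1/|\ell|))$. The group $\Gamma_\ell=\operatorname{Aut}_{\mathcal O}T_\ell\psi$ surjects onto $\mathcal E_\ell^\times$.

Choose a separating element $s\in K$, and let $R$ be the integral closure of $\mathbb F_Q[s]$ in $K$. Give $s$ enough poles that $R$ contains $\theta,g_i,g_r^{-1}$ (and $\alpha$, for Theorem 3), that $R$ is unramified in $K'$, and that the coefficients of $e$ are integral over $R$.

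We quote four results.

**(Q1)** [Dr] If $v$ is a pole of $\theta$, all torsion points lie in the finite separable extension of $K_v$ generated by the periods. In particular the constant field of $K'(\psi_{\rm tors})$ has finite degree $c_*$ over $\mathbb F_Q$.

**(Q2)** [PR, Theorem 0.2] The image of $\operatorname{Gal}(K^{\rm sep}/K')$ is open in $\prod_\ell\Gamma_\ell$. With (Q1), it follows that the image of $\operatorname{Gal}(K^{\rm sep}/K'\mathbb F)$ contains $\prod_{\ell\notin S}\Gamma_\ell$.

**(Q3)** [Ga] The genus of $K(\psi[m])$ is $O([K(\psi[m]):K](1+\deg m))$, and likewise over $K'$.

**(Q4)** [MS] Let $L/K$ be finite Galois, with constant field of bounded degree. Suppose its genus is $O(n[L:K])$ and its ramified primes have total degree $O(n)$. For a conjugation-invariant subset $\mathcal C$ of its Galois group, with $\nu_n$ defined as above,
$$\#\{\wp:\mathrm{Frob}_\wp\in\mathcal C\}=\nu_n(\mathcal C)\pi_K(n)+O\big((1+|\mathcal C|)X^{1/2}\big). \tag{2}$$

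A prime $\wp\nmid m$ of $R$ is unramified in $K(\psi[m])$, so (2) applies to this field when $\deg m\ll n$. For such $\wp$ we have $\psi(\mathbb F_\wp)[m]\simeq\ker(\mathrm{Frob}_\wp-1\mid\psi[m])$. Hence $d_i(\wp)$ and $d_i(\mathrm{Frob}_\wp)$ have the same gcd with $m$.

For a root $\lambda\in\mathbb F$ of $\ell$, put $V_\lambda=\psi[\ell]\otimes_{\mathbb F_\ell}\mathbb F$, using $T\mapsto\lambda$.

**Lemma 4.** Let $\ell\notin S$ and $g\in\operatorname{Gal}(K'/K)$. The invertible maps $Z$ of $V_\lambda$ with $Ze=(ge)Z$ form a variety of dimension $h$. For $i=1,2$, the condition $\dim\ker(Z-1)\ge i$ has codimension at least $i$ in it.

*Proof.* The variety is a coset of $(\mathcal E_\ell\otimes\mathbb F)^\times$. The algebra $\mathcal O\otimes_A\mathbb F=\mathbb F[e]$ is a product of rings $\mathbb F[\epsilon]/\epsilon^a$, and $V_\lambda$ is free over it. The group $\langle g\rangle$ permutes the factors freely, because $g'e-e$ is a unit for $g'\ne1$. The map $Z$ permutes the corresponding summands of $V_\lambda$.

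Let $o$ be the order of $g$, and choose one summand in each orbit. Then $\ker(Z-1)$ is isomorphic to the sum of the kernels of $Z^o-1$ on the chosen summands. Sending $Z$ to these restrictions of $Z^o$ maps onto a product of groups $\mathrm{GL}_{r'}(\mathbb F[\epsilon]/\epsilon^a)$, with fibres of constant dimension.

In one factor, write an element as $1+W$, where $W=W_0+\epsilon W_1+\cdots$. A nonzero kernel requires $\det W_0=0$, which has codimension one. Nonzero kernels in two factors therefore have codimension two.

By the Smith form, $\dim\ker W\ge2$ leaves two possibilities. Either $W_0$ has corank at least two, which has codimension four. Or $W_0$ has corank one, $a\ge2$, and $\epsilon^2\mid\det W$. This imposes the further nontrivial linear condition $\operatorname{tr}(\operatorname{adj}(W_0)W_1)=0$. ∎

These conditions are given by equations of bounded degree. So in each coset of $\mathcal E_\ell^\times$ in the image of $G$, a proportion $O(|\ell|^{-2})$ of the elements satisfy $\dim\ker(Z-1)\ge2$. At most one element of the coset is the identity. Average over the cosets of $\prod_{\ell\notin S}\Gamma_\ell$, on each of which the primes $\ell\notin S$ are independent. For squarefree $m$ this gives
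$$\nu_n\{m\mid d_1(\sigma)\}\ll(1+\deg m)|m|^{-h},\qquad \nu_n\{m\mid d_{r-1}(\sigma)\}\ll|m|^{-2+\varepsilon}. \tag{3}$$

## 3. A uniform bound for complete splitting

**Proposition 5.** Uniformly for $\deg m\ge2$, we have $\#\{\wp:m\mid d_1(\wp)\}\ll X/|m|^r$.

*Proof.* Put $D=\deg m$ and write $X=q^{n'}$. In the twisted power series ring, write $\psi_m^{-1}=\sum_{j\ge0}c_j\tau^j$, and put $c_j=0$ for $j<0$. This series commutes with $\psi_T$, so
$$(\theta^{q^j}-\theta)c_j=\sum_{i=1}^r\big(g_ic_{j-i}^{q^i}-c_{j-i}g_i^{q^{j-i}}\big). \tag{4}$$
The series is not a polynomial. By (4), no $r$ consecutive coefficients $c_j$ with $j\geq 0$ vanish.

We claim that $c_j$ has $O(Dq^j)$ poles, counted with degree. The identity $\psi_m^{-1}\psi_m=1$ gives inductively $m(\theta)^{1+q+\dots+q^j}c_j\in R$. This handles the primes of $R$.

At each of the finitely many other places $v$, the valuation $v(\theta^{q^j}-\theta)$ is bounded above for $j\ge1$, since $T^{q^j}-T$ is squarefree. Put $x_j=q^{-j}\max(0,-v(c_j))$. For a constant $\kappa$, equation (4) gives
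$$x_j\le\kappa q^{-j}+\max(\kappa,x_{j-1},\dots,x_{j-r}).$$
As $x_0\ll D$, we get $x_j\ll D$. This proves the claim.

Suppose $m\mid d_1(\wp)$. Then $\psi_m\bmod\wp$ has $|m|^r$ distinct roots in $\mathbb F_\wp$. Hence $\wp\nmid m$, and $\tau^{n'}-1=u\psi_m$ in $\mathbb F_\wp\{\tau\}$ with $\deg u=n'-rD\ge 0$. Since $u\equiv-\psi_m^{-1}\pmod{\tau^{n'}}$,
$$c_j\equiv0\pmod\wp\qquad(n'-rD<j<n').$$
This range contains an index $j\le n'-rD+r$, independent of $\wp$, with $c_j\ne0$. That function has $O(Dq^j/n)=O(X/|m|^r)$ zeros of degree $n$. ∎

## 4. Frobenius matrices

For a finite extension $L/K$, let $R_L$ be the integral closure of $R$, and put $\bar R_L=R_L\otimes_{\mathbb F_Q}\mathbb F$ and $\bar R=\bar R_K$. Points are always $\mathbb F$-points. Let $\phi(a\otimes c)=a^Q\otimes c$. We also write $\phi$ for the induced map on points, and we let it fix an indeterminate $t$.

For $u\in R_{K'}\{\tau\}$, right division gives unique expansions
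$$\tau^iu=\sum_{0\le j<r}\sum_l u_{ijl}\,\tau^j\psi_T^l\qquad(0\le i<r).$$
Let $[u]$ be the matrix $(\sum_lu_{ijl}t^l)_{i,j}$. Put
$$M=[\tau^{\log_qQ}],\qquad B_N=\phi^{N-1}(M)\cdots\phi(M)M\in \mathrm M_r(R[t]).$$

Let $\lambda$ be a root of $\ell\notin S$, and put $L=K'(\psi[\ell])$. Multiplication by $\ell(T)/(T-\lambda)$ identifies $V_\lambda$ with the $\lambda$-eigenspace of $\psi_T$ in $\psi[\ell]\otimes_{\mathbb F_q}\mathbb F$. Extend $\xi\mapsto(\xi,\xi^q,\dots,\xi^{q^{r-1}})^{\mathsf T}$ linearly to a map
$$\mathbf v:R_L\otimes_{\mathbb F_q}\mathbb F\to\bar R_L^{\,r}.$$
Then $\mathbf v(u\xi)=[u](\lambda)\mathbf v(\xi)$ for $\xi\in V_\lambda$.

An $\mathbb F_\ell$-basis of $\psi[\ell]$ gives a basis of $V_\lambda$. Let $\Psi$ have its images under $\mathbf v$ as columns, and let $\rho$ denote matrices in this basis. Then
$$\phi\Psi=M(\lambda)\Psi,\qquad\sigma\Psi=\Psi\rho(\sigma),\qquad[ge](\lambda)\Psi=\Psi\rho(ge) \tag{5}$$
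for $\sigma\in\operatorname{Gal}(L/K)$ and $g\in\operatorname{Gal}(K'/K)$.

The matrix $\Psi(z)$ is invertible at every point $z$ not above $\ell$. Indeed, suppose $\mathbf v(\xi)(z)=0$. Then $\mathbf v(\tau^i\xi)(z)=0$ for all $i$. Write $\xi=\sum\xi_a\otimes c_a$, where the $\xi_a$ form an $\mathbb F_q$-basis of $\psi[\ell]$. We get $\sum\xi_a(z)^{q^i}c_a=0$ for all $i$. Reduction is injective on $\psi[\ell]$, so the Moore determinant gives $\xi=0$.

Suppose $z$ lies over a point $x$ belonging to a prime $\wp\nmid\ell$ of degree $n$. Then (5) gives
$$B_n(x,\lambda)=\Psi(z)\rho(\mathrm{Frob}_z)\Psi(z)^{-1}. \tag{6}$$

Fix $j\le r-1$. Call $(\wp,\ell)$ *bad* if $\wp$ is a prime of $R$, $\ell\notin S$, $\wp\nmid\ell$, and $\ell\mid d_j(\wp)$. Put $c=h$ if $j=1$, and $c=2$ otherwise. Write $w=r$ for the size of the matrices. Let $\mathbb L=L\mathbb F$, and regard $\Psi$ as a matrix over $\mathbb L$.

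**Proposition 6.** After enlarging $S$, there is a fixed linear map $\Lambda:\mathrm M_w(\mathbb F)\to\mathbb F^h$ such that the following hold uniformly for $\ell\notin S$.

**(P1)** If $c_*\mid N$, then $\phi^N$ is an $\mathbb F$-linear isomorphism $\mathbb L\to\mathbb L^{Q^N}$, and $B_N(\lambda)=\phi^N(\Psi)\Psi^{-1}$.

**(P2)** In $\mathbb L$, the function $s$ and the entries of $\Psi^{-1}$ have degree $O(|\ell|^h)$. Every nonconstant function has degree $\gg|\ell|^h$. The genus is $O(|\ell|^h\deg\ell)$.

**(P3)** Let $P\neq0$ be a polynomial over $\mathbb F$ in $h+2$ variables, of degree less than $|\ell|-w$. Then
$$P\big(s(z),s(z'),\Lambda(\Psi(z')\Psi(z)^{-1})\big)$$
is not identically zero for $z,z'$ on the curve of $\mathbb L$.

**(P4)** There is a fixed algebraic set $\mathcal Z\subset\mathbb A^2\times \mathrm M_w$ of dimension at most $h+2-c$, with $t$ nonconstant on each component, having the following property. If $(\wp,\ell)$ is bad, $\deg\wp=n$, $x$ is a point of $\wp$ and $\ell(\lambda)=0$, then $B_n(x,\lambda)$ is invertible and $(s(x),\lambda,B_n(x,\lambda))\in\mathcal Z$.

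*Proof.* (P1) follows from (5), because the $Q^N$-th power fixes the constants of $L$.

(P2) By (Q2), both $[L:K]$ and $[\mathbb L:\mathbb F(s)]$ are $\asymp|\ell|^h$. The genus bound is (Q3).

Torsion points are integral over $R$. They are uniformly bounded at the remaining places, since $|\psi_T\xi|_v>|\xi|_v$ whenever $|\xi|_v$ is large. So the poles of the entries of $\Psi$ are bounded by a fixed multiple of the polar divisor of $s$. This gives the upper bounds on degrees.

By (Q1), $L$ has $\gg|\ell|^h$ places above a pole of $\theta$, and their residue fields lie in one fixed finite field $\mathbb F'$. So the curve has $\gg|\ell|^h$ points over $\mathbb F'$.

We now use a variant of Ogg's point-counting argument. Let $f\in\mathbb L$ be nonconstant. After a Möbius transformation, it is finite at all these points. Let $f^*$ be its conjugate under the Frobenius of $\mathbb F/\mathbb F'$. The function $f^{|\mathbb F'|}-f^*$ vanishes at all the points. It is nonzero because its two terms have different degrees. Hence $(|\mathbb F'|+1)\deg f\gg|\ell|^h$.

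(P3) By (5), we can fix a point $x_0$ on the curve of $K'\mathbb F$ and a value $\lambda_0$ such that the centralizer of $[e](x_0,\lambda_0)$ has dimension $h$. Choose $\Lambda$ injective on this centralizer. The map
$$U\longmapsto\big([e](z',\lambda)U-U[e](z,\lambda),\ \Lambda U\big)$$
is injective when $z,z'$ lie over $x_0$ and $\lambda=\lambda_0$. Injectivity is an open condition. So, for all but finitely many $\lambda$, it holds for general $(z,z')$. By (5), the map $W\mapsto\Lambda(\Psi(z')W\Psi(z)^{-1})$ is then an isomorphism $\mathcal E_\ell\otimes\mathbb F\to\mathbb F^h$.

Suppose the function in (P3) vanishes. Apply $\operatorname{Gal}(\mathbb L/K'\mathbb F)=\mathcal E_\ell^\times$ to $z'$. It follows that
$$\det W\cdot P\big(s(z),s(z'),\Lambda(\Psi(z')W\Psi(z)^{-1})\big)=0\qquad\text{for all }W\in\mathcal E_\ell .$$
This polynomial in $W$ has degree less than $|\ell|$, so it is zero. Thus $P(s(z),s(z'),\cdot)=0$ for general $(z,z')$, and $P=0$.

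(P4) Invertibility follows from (6). If $j=1$, then $B_n(x,\lambda)=1$ and we take $\mathcal Z=\mathbb A^2\times\{1\}$.

Otherwise, consider triples $(x',\lambda,Z)$, with $x'$ a point of $\bar R_{K'}$ and $Z$ invertible, such that
$$\dim\ker(Z-1)\ge2,\qquad Z\,[e](x',\lambda)=[ge](x',\lambda)\,Z\ \text{ for some } g .$$
Keep only the fibres over $(x',\lambda)$ that have dimension at most $h-2$. The resulting constructible set has dimension at most $h$. By (5), (6) and Lemma 4, it contains all the triples coming from bad pairs. Take the closure of its image under $x'\mapsto s(x')$. Finally, discard the components on which $t$ is constant, and add the corresponding primes to $S$. ∎

Sections 5 and 6 use only the definition of $B_N$ from a matrix $M\in\mathrm M_w(R[t])$, together with (P1)–(P4).

## 5. A zero estimate

In the next lemma $m$ is an integer, and $H^0(\mathcal D)$ denotes a Riemann–Roch space.

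**Lemma 7.** Let $\mathbb L/\mathbb F$ be a function field in one variable whose nonconstant elements have degree at least $\Delta$. Let $u=(u_1,\dots,u_m)\in\mathbb L^m$, with $s=u_1$ separating and $\deg u_i\le\kappa\Delta$. Let $V$ be the $\mathbb F$-span of the monomials in $u$ of degree at most $b$, where $b\ge1$. Let $E$ be a power of $p$.

There is $\kappa'=\kappa'(\kappa,m,p)$ such that a basis of $V$ remains linearly independent over $\mathbb L^E$ in each of these cases:

(a) $E\ge\kappa'b\Delta$;

(b) the genus is at most $\kappa b\Delta$, and $E\ge\kappa'b^{3m^2}$.

*Proof.* Let $\mathcal D_0$ be the sum of the polar divisors of the $u_i$ and the zero divisor of $s$. Then $V\subset H^0(b\mathcal D_0)$ and $\deg\mathcal D_0\ll\Delta$.

(a) Choose a basis of $V$ with distinct orders at one place. These orders lie in an interval of length $b\deg\mathcal D_0<E$. They are therefore distinct modulo $E$, which proves independence.

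(b) For any power $I$ of $p$, an *$I$-relation* is a polynomial over $\mathbb L^I$ of degree at most $b$ that vanishes at $u$.

*Step 1: the $I$-relations are spanned by relations with coefficients in one space $H^0(\mathcal D)$, where $0<\deg\mathcal D\ll Ib^{m+1}\Delta$.*

Write $v\in V$ as $\sum_{0\le i<I}v_i^Is^i$, and put $\omega=ds/s$. If $\mathscr C$ is the Cartier operator, then
$$v_i\omega=\mathscr C^{\log_pI}(vs^{-i}\omega).$$
The poles of $vs^{-i}\omega$ are bounded by $I(b+1)\mathcal D_0$. For every divisor $\mathcal D'$, the operator $\mathscr C$ sends forms with poles bounded by $p\mathcal D'$ to forms with poles bounded by $\mathcal D'$. Hence
$$v_i\in H^0(\mathcal D_1),\qquad\mathcal D_1=(b+1)\mathcal D_0+\operatorname{div}\omega .$$
This divisor is effective and has degree $O(b\Delta)$.

A relation $\sum_\beta c_\beta^Iu^\beta=0$ is equivalent to the linear system $\sum_\beta c_\beta(u^\beta)_i=0$ for $0\le i<I$. There are $O(b^m)$ unknowns. By Cramer's rule, the solutions are spanned by vectors of minors of size $O(b^m)$. Taking $I$-th powers proves Step 1.

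*Step 2: a stable component.*

Let $W_I\subset\mathbb A^m_{\bar{\mathbb L}}$ be the zero set of the $I$-relations. These sets contain $u$ and increase with $I$. Choose a power $J\asymp b^{3m}$ of $p$, with a sufficiently large constant.

The $m+2$ numbers $\dim_uW_{J^i}$, for $0\le i\le m+1$, are nondecreasing and lie in $[0,m]$. So for some $I=J^i$ with $i\le m$, the sets $W_I$ and $W_{IJ}$ have a common irreducible component $W$ through $u$.

*Step 3: points with coordinates in $\mathbb F$ are dense in $W$.*

Choose $\dim W$ coordinates that are algebraically independent on $W$. Setting them equal to elements of $\mathbb F$ defines affine subspaces $\Pi$. The points $y\in W$ that are isolated in some $W_{IJ}\cap\Pi$ are dense in $W$. Such a point is also isolated in $W_I\cap\Pi$. We show that $y\in\mathbb F^m$.

We use Bézout's inequality in the following form. If $\mathcal L$ is ample on an irreducible projective variety, then each component of the common zero set of a family of sections of $\mathcal L$ has $\mathcal L$-degree at most that of the variety. This follows by cutting with one section at a time.

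Applied to $\mathbb P^m$ over $\mathbb L^{IJ}$, it gives $[\mathbb L^{IJ}(y):\mathbb L^{IJ}]\le b^m$.

Next apply it to the product of the complete curve of $\mathbb L$ with $\mathbb P^m$, and to $\mathcal L=\mathscr O(\mathcal D)\boxtimes\mathscr O(b)$. The closure of $y$ is a component of the set cut out by the equations of $\Pi$ and the relations from Step 1. Its $\mathcal L$-degree is at most $(m+1)b^m\deg\mathcal D$. So each coordinate $y_a$ has degree $O(b^{m-1}\deg\mathcal D)=O(Ib^{2m}\Delta)$ in $\mathbb L(y)$.

The coefficients of the minimal polynomial of $y_a$ over $\mathbb L$ therefore have poles bounded by one divisor of degree $O(Ib^{2m}\Delta)$. Since $\mathbb L/\mathbb L^{IJ}$ is purely inseparable, the minimal polynomial over $\mathbb L^{IJ}$ is a power of this polynomial. The exponent is at most $b^m$, so its coefficients have degree $O(Ib^{3m}\Delta)$.

A nonconstant element of $\mathbb L^{IJ}$ has degree at least $IJ\Delta$ in $\mathbb L$. By the choice of $J$, the coefficients are constant. Hence $y_a\in\mathbb F$.

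*Step 4: conclusion.*

Let $E\ge J^m$, and choose a basis of $V$ consisting of monomials. An $E$-relation $F$ among these monomials vanishes on $W$. Write $F=\sum e_iF_i$, with the $F_i$ defined over $\mathbb F$ and the $e_i$ linearly independent over $\mathbb F$. By Step 3, each $F_i$ vanishes on $W$, and hence at $u$. So every $F_i$ is zero. ∎

**Proposition 8.** There is a constant $\kappa_1$ with the following property. Let $P\ne0$ be a polynomial over $\mathbb F$ of degree at most $b$. Suppose $\ell\notin S$, $|\ell|>b+w$, $\ell(\lambda)=0$ and $c_*\mid N$. Then
$$P(s,s^{Q^N},\Lambda B_N(\lambda))\ne0$$
in either of these cases:

(a) $Q^N\ge\kappa_1b|\ell|^h$;

(b) $\deg\ell\le b$ and $Q^N\ge\kappa_1b^{3(w^2+1)^2}$.

*Proof.* By (P2), Lemma 7 applies to $s$ and the entries of $\Psi^{-1}$, with $\Delta\asymp|\ell|^h$. Write the function in (P3) as $\sum v_i(z)a_i(z')$, where the $v_i$ are a basis of $V$. The $a_i\in\mathbb L$ are not all zero. By (P1), the function in the statement is $\sum v_i\phi^N(a_i)$. It is nonzero by Lemma 7. ∎

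## 6. The auxiliary function

**Lemma 9.** Let $\Phi(s,t)=(s^Q,t)$, and let $\Sigma\subset\mathbb F_{Q^n}\times\mathbb F$ be finite and $\Phi$-stable. Let $F\in\mathbb F[s,t]$ have bidegree at most $(D_1,D_2)$, with $D_1,D_2\ge1$. Suppose $F$ vanishes on $\Sigma$, but does not vanish identically on any line $t=\lambda$ meeting $\Sigma$. Then the number of distinct first coordinates in $\Sigma$ is
$$O\big(nD_1+D_1D_2\log(2D_1D_2)\big).$$

*Proof.* Remove the $\Phi$-orbits that meet a component $s=\text{const}$ of $F=0$. They account for at most $nD_1$ first coordinates. We may now delete all factors of $F$ that involve only one variable.

For each remaining component $\mathcal Y$, the ratio $\deg(s|_{\mathcal Y})/\deg(t|_{\mathcal Y})$ lies in $[1/D_1,D_2]$. Passing to $\Phi\mathcal Y$ multiplies it by $Q$. So the components fall into maximal chains $\mathcal Y,\Phi\mathcal Y,\dots$, each of length at most $1+\log_Q(D_1D_2)$. Since $\Phi$ is bijective on the plane and on $\Sigma$, all members of a chain contain the same number of points of $\Sigma$.

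The polynomial $F\circ\Phi$ vanishes on $\Sigma$. It does not vanish identically on the last member of any chain. By Bézout's theorem on $\mathbb P^1\times\mathbb P^1$, the numbers of points of $\Sigma$ on the last members sum to at most $(Q+1)D_1D_2$. Multiplying by the chain length finishes the proof. ∎

**Proposition 10.** Let $b$ be a sufficiently large integer with $b^{c+1}\le X$. There are a multiple $N$ of $c_*$ with $Q^N\asymp X/b^{c+1}$, and a polynomial
$$P\in\mathbb F[t][s_1,s_2,U_1,\dots,U_h]$$
of degree at most $b$ in the last $h+2$ variables, with the following properties. Put $f=P(s,s^{Q^N},\Lambda B_N)\in\bar R[t]$.

1. No specialization $P|_{t=\lambda}$ is zero, and $\deg_tf\ll bn$.
2. For all but $O(n^2Xb^{1-c})$ primes $\wp$ of degree $n$, the following holds: if $(\wp,\ell)$ is bad and $\ell(\lambda)=0$, then $f|_{t=\lambda}=0$ in $\bar R$.

*Proof.* Fix a basis $\omega_i$ of $R$ over $\mathbb F_Q[s]$. The $s$-degree of an element of $\bar R$ is the largest degree of its coordinates. It is subadditive on products, up to a bounded amount per factor. So the entries of $B_k$ have $s$-degree $O(Q^k)$ and $t$-degree $O(k)$.

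Let $k\equiv n\pmod{c_*}$ be maximal with $Q^k\le\kappa_0b^{c+1}$, where $\kappa_0$ is a small constant. Put $N=n-k$.

Allow $\deg_tP\le bn$. Then $P$ has $\gg nb^{h+3}$ unknown coefficients. For a matrix $Z$ of indeterminates, expand
$$(\det B_k)^b\,P\big(s^{Q^k},s,\Lambda(B_k^{-1}Z)\big)=\sum_i\sum_{0\le l<Q^k}\omega_i\,s^l\,P_{il}(s^{Q^k},t,Z). \tag{7}$$
The polynomials $P_{il}$ depend linearly on $P$. They have degree $O(bn)$ in $t$ and degree $O(b)$ in the other variables.

Require every $P_{il}$ to vanish on $\mathcal Z$. Polynomials of total degree $O(b)$ restrict to a space of dimension $O(b^{h+2-c})$ on this fixed set. Allowing $t$-degree $O(bn)$ multiplies the bound by $O(n)$. So there are $O(Q^knb^{h+2-c})$ linear conditions in all.

For small $\kappa_0$ there is a nonzero solution $P$. Divide it by its content in $\mathbb F[t]$. The conditions persist, because $t$ is nonconstant on each component of $\mathcal Z$. This gives property 1.

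Let $(x,\lambda)$ come from a bad pair with $\deg\wp=n$, and put $y=\phi^Nx$. Then
$$s(y)^{Q^k}=s(x),\qquad B_n(x,\lambda)=B_k(y,\lambda)B_N(x,\lambda).$$
Evaluate (7) at $y$, $t=\lambda$ and $Z=B_n(x,\lambda)$. By (P4), the right side is zero and $\det B_k(y,\lambda)\ne0$. Hence $f(x,\lambda)=0$.

Let $F\in\mathbb F[s,t]$ be the norm of $f$. Its bidegree is $(O(bQ^N),O(bn))$. Since $\bar R$ is a domain, $F|_{t=\lambda}=0$ if and only if $f|_{t=\lambda}=0$.

Let $\Sigma$ consist of the points $(s(x),\lambda)$ coming from these bad pairs for which $f|_{t=\lambda}\ne0$. It is $\Phi$-stable, because $x$ and $\phi x$ belong to the same prime. By Lemma 9 it has $O(n^2b^2Q^N)=O(n^2Xb^{1-c})$ first coordinates. Each of them accounts for $O(1)$ primes. ∎

## 7. Proofs of Theorems 1 and 2

### The sieve

Put $a=a_j$. For squarefree $m$, let $\chi_m$ be the indicator of the conditions
$$\gcd(d_i,a)=a_i\quad(i\le j),\qquad am\mid d_j ,$$
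either on primes or on $G$. Then $\sum_m\mu(m)\chi_m$ is the indicator of the conditions $d_i=a_i$ for $i\le j$. On $G$ this identity holds almost everywhere and can be integrated term by term, by (3).

Put $\varkappa=0$ if $j=1$, and $\varkappa=w^2$ otherwise. The conditions defining $\chi_m$, and also the condition $m\mid d_j$, allow $O(|m|^\varkappa)$ Frobenius elements. So the error in (2) is $O(|m|^\varkappa X^{1/2})$ for each of them.

Let $\mathcal R$ be the error term we must bound, and let $Y\le X^{1/2}$. Applying (2) for $|m|\le Y$ gives
$$\mathcal R\ll Y^{\varkappa+1}X^{1/2}+\sum_{|m|>Y}\mu^2(m)\Big(\frac Xn\,\nu_n\{m\mid d_j(\sigma)\}+\#\{\wp:m\mid d_j(\wp)\}\Big). \tag{8}$$

For $j=1$, formula (3) and Proposition 5 now give $\mathcal R\ll YX^{1/2}+XY^{1-r}$. Taking $Y=X^{1/(2r)}$ proves **the first assertion of Theorem 1**.

For the other assertions, let $\mathcal T(Y)$ count the primes $\wp$ that lie in a bad pair with $|\ell|>Y$. Each $d_j(\wp)$ has $O(X^\varepsilon)$ divisors. If it has a squarefree divisor of norm greater than $Y$, then it has either a prime divisor of norm greater than $Y$ or a squarefree divisor of norm in $(Y,Y^2]$. We count the second possibility by (2) and (3).

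If $\wp\mid\ell\mid d_j(\wp)$, then $|\ell|^2\le X$, so only $O(X^{1/2})$ primes $\wp$ arise in this way. For large $Y$, (8) therefore gives
$$\mathcal R\ll X^\varepsilon\big(XY^{1-c}+Y^{2\varkappa+2}X^{1/2}+\mathcal T(Y)\big). \tag{9}$$
In both applications below, we put $Y=b+w$ and take $f$ from Proposition 10.

### The second assertion of Theorem 1

Here $c=h$ and $\varkappa=0$. Take $b=\lfloor\kappa_2X^{1/(2h+2)}\rfloor$, with $\kappa_2$ a small constant. Choose a prime $\ell_0\notin S$ with $Y<|\ell_0|\le qY$. Since $Q^N\asymp X/b^{h+1}$, we have $Q^N\ge\kappa_1b|\ell_0|^h$ if $\kappa_2$ is small enough. Proposition 8(a) shows that $f\ne0$.

Thus only $O(bn)$ primes $\ell$ have a root $\lambda$ with $f|_{t=\lambda}=0$. By (2) and (3), each such $\ell$ with $Y<|\ell|\le X$ lies in $O(XY^{-h}+X^{1/2})=O(XY^{-h})$ bad pairs. Primes with $|\ell|>X$ lie in none. Proposition 10 now gives
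$$\mathcal T(Y)\ll n^2XY^{1-h}.$$
Both $XY^{1-h}$ and $Y^2X^{1/2}$ are $\asymp X^{1/2+1/(h+1)}$, so (9) completes the proof. ∎

### Theorem 2

The case $j=1$ follows from Theorem 1, so let $c=2$. Take
$$b=\lfloor X^\eta\rfloor,\qquad\eta=\frac1{3(w^2+1)^2+4}.$$
Then $Q^N\asymp X/b^3\gg b^{3(w^2+1)^2+1}$. In a bad pair we have $|\ell|\le X$, so $\deg\ell\le b$ for large $n$.

By Proposition 8(b), $f|_{t=\lambda}\ne0$ at every root of every $\ell$ with $Y<|\ell|\le X$. Proposition 10 therefore gives
$$\mathcal T(Y)\ll n^2X/Y.$$
Since $(2w^2+3)\eta<1/2$, formula (9) gives $\mathcal R\ll X^{1-\eta+\varepsilon}$. Finally, $\eta>1/(5w^4)$ for all $w\ge2$. ∎

## 8. Proof of Theorem 3

We verify the inputs of §§5–7 with $w=r+1$, with $c=2$, and with $h+r$ in place of $h$.

**Galois groups.** For each $\ell$, choose $\beta$ with $\psi_\ell\beta=\alpha$. Put
$$L_\ell=K'(\psi[\ell],\beta),\qquad\tilde\rho(\sigma)=\begin{pmatrix}\rho(\sigma)&\sigma\beta-\beta\\0&1\end{pmatrix}.$$
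At a pole $v$ of $\theta$, all the $L_\ell$ embed in the finite separable extension of $K_v$ generated by $K'$, the periods, and a logarithm of $\alpha$. So the analogue of (Q1) holds. Redefine $G$, $\nu_n$ and $c_*$ using the compositum of the $L_\ell$.

Since $\alpha$ is non-torsion, $\mathcal O\alpha$ is free of rank one over $\mathcal O$. In this situation Pink's theorem [Pi] says that the Kummer map of $\alpha$ sends $\operatorname{Gal}(K^{\rm sep}/K'(\psi_{\rm tors}))$ onto an open subgroup of $\prod_\ell T_\ell\psi$. With (Q2), the image of $\operatorname{Gal}(K^{\rm sep}/K'\mathbb F)$ therefore contains
$$H=\prod_{\ell\notin S}\big(\psi[\ell]\rtimes\mathcal E_\ell^\times\big).$$

**The bad condition.** Let $I(\wp)$ be the product of the elementary divisors of $\psi(\mathbb F_\wp)/A\alpha$. Then $|I(\wp)|\le X$, and we must count the primes with $I(\wp)=1$. Define bad pairs using $I(\wp)$ in place of $d_j(\wp)$.

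For $\wp\nmid\ell$, the Kummer map
$$\psi(\mathbb F_\wp)/\ell\psi(\mathbb F_\wp)\to\psi[\ell]/(\mathrm{Frob}_\wp-1)\psi[\ell]$$
is injective, and hence bijective by counting. It sends $\alpha$ to $\mathrm{Frob}_\wp\beta-\beta$. Thus $\ell\mid I(\wp)$ exactly when $\mathrm{Frob}_\wp$ lies in
$$\mathcal B_\ell=\{\sigma:\dim\ker(\tilde\rho(\sigma)-1)\ge2\}.$$
Define $\delta^\alpha(n)=\nu_n(G\smallsetminus\bigcup_\ell\mathcal B_\ell)$.

For a matrix $\left(\begin{smallmatrix}Z&\xi\\0&1\end{smallmatrix}\right)$, the bad condition has two cases. Either $Z-1$ has corank at least two, or it has corank one and $\xi$ lies in its image. By Lemma 4, both cases have codimension at least two. So $\mathcal B_\ell$ occupies a proportion $O(|\ell|^{-2})$ of each coset of $H$. As in (3), $\nu_n(\bigcap_{\ell\mid m}\mathcal B_\ell)\ll|m|^{-2+\varepsilon}$ for squarefree $m$.

**Genus.** We claim that the different of $L_\ell/K$ has degree $O([L_\ell:K]\deg\ell)$.

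The field $L_\ell$ is generated over $K'$ by $r+1$ roots of $\psi_\ell(y)-\alpha$. Over $R$ this polynomial has unit leading coefficient and derivative $\ell(\theta)$. So the different over $R$ divides $\ell(\theta)^{r+1}$. The poles of $\theta$ contribute $O([L_\ell:K])$, since the completions there lie in fixed finite separable extensions.

Let $v$ be one of the finitely many remaining places. We may assume $v\nmid\ell$. Over a fixed finite separable extension of $K_v$, Tate uniformization [Dr] presents $\psi$ as the quotient of a module $\varphi$ of good reduction by a finitely generated lattice. Enlarge this fixed field to contain $K'$, generators of the lattice, and a preimage of $\alpha$. Call these last elements $y_i$. Then $L_\ell$ embeds in the splitting field of the equations $\varphi_\ell(y)=y_i$.

Adjoining $\varphi[\ell]$ gives an unramified extension, over which the splitting field is abelian. Factor $\varphi_\ell$ through the quotient by each $\mathbb F_q$-hyperplane of $\varphi[\ell]$. This exhibits the splitting field as a compositum of extensions $y^q-y=uy_i$ with $u$ a unit. Their conductor exponents are at most $1+\max(0,-v(y_i))$, independently of $\ell$. By the conductor–discriminant formula, $v$ contributes $O([L_\ell:K])$. This proves the claim.

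The degree of the different, divided by the degree of the extension, is subadditive in composita. So (2) applies to the compositum of the $L_\ell$ with $\ell\mid m$, whenever $\deg m\ll n$.

**Matrices.** Let $\zeta\in R_{L_\ell}\otimes_{\mathbb F_q}\mathbb F$ be obtained by applying $\ell(T)/(T-\lambda)$ to $\beta$, with $T$ acting as $\psi_T$. Then $\psi_T\zeta=\lambda\zeta+\alpha$, so
$$\psi_T^l\zeta=\lambda^l\zeta+\sum_{i<l}\lambda^{l-1-i}\psi_T^i\alpha.$$
The expansion defining $M$ now gives $\phi\mathbf v(\zeta)=M(\lambda)\mathbf v(\zeta)+\mathbf m(\lambda)$, where $\mathbf m\in R[t]^r$ is independent of $\ell$. Put
$$\tilde M=\begin{pmatrix}M&\mathbf m\\0&1\end{pmatrix},\qquad\tilde\Psi=\begin{pmatrix}\Psi&\mathbf v(\zeta)\\0&1\end{pmatrix}.$$
Then $\phi\tilde\Psi=\tilde M(\lambda)\tilde\Psi$ and $\sigma\tilde\Psi=\tilde\Psi\tilde\rho(\sigma)$. This gives (6) and (P1), with $\mathbb L=L_\ell\mathbb F$.

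For (P2), the elements $\psi_T^i\beta$ with $i<\deg\ell$ are integral over $R$. They are also uniformly bounded at the other places. Otherwise their absolute values would increase strictly from the first large term onward, making $\alpha=\psi_\ell\beta$ large. Together with the genus bound and the analogue of (Q1), this is all that the proof of (P2) requires.

For (P3), let $\tilde\Lambda$ send a matrix with upper blocks $(U,u)$ to $(\Lambda U,u)$. For general $(z,z')$, the map
$$(W,\xi)\longmapsto\tilde\Lambda\left(\tilde\Psi(z')\begin{pmatrix}W&\xi\\0&1\end{pmatrix}\tilde\Psi(z)^{-1}\right)$$
is an affine isomorphism from $(\mathcal E_\ell\oplus\psi[\ell])\otimes\mathbb F$ to $\mathbb F^{h+r}$. The Galois group supplies every $\mathbb F_\ell$-point with $\det W\neq0$. The proof of (P3) therefore applies in the variables $(W,\xi)$.

For (P4), use the same constructible set with block matrices. Impose the commutation relation on the upper left block, and the corank condition on the whole matrix. The relevant fibres have dimension at most $h+r-2$, by the codimension count above.

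**Conclusion.** Suppose $\wp\mid\ell\mid I(\wp)$. Since $X$ is a power of $|\ell|$, either $|\ell|\le X^{1/2}$, or $|\ell|=X$ and $\alpha\equiv0\pmod\wp$. So there are again only $O(X^{1/2})$ such primes.

All the inputs to (9) now hold, with $\chi_m$ the indicator of $m\mid I(\wp)$. The proof of Theorem 2, with $w=r+1$, gives the stated asymptotic formula.

If $\delta^\alpha$ is not identically zero, this formula gives infinitely many primes at which $\alpha$ is a generator. Conversely, enlarge $S$ so that each $\mathcal B_\ell$ with $\ell\notin S$ occupies at most half of every coset of $H$. Suppose $\alpha$ generates the reduction at one prime of $R$ not above $S$. Then the open set $G\smallsetminus\bigcup_{\ell\in S}\mathcal B_\ell$ is nonempty, so it has positive $\nu_n$-measure for some $n$.

This set is a union of cosets of $H$. In each coset, the proportion avoiding all the other $\mathcal B_\ell$ is at least $\prod_{\ell\notin S}\max(\tfrac12,1-\kappa|\ell|^{-2})>0$, for a constant $\kappa$. Hence $\delta^\alpha(n)>0$. ∎
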